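\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Xb}{\mathbb{X}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vb}{\bar v}
\newcommand{\vt}{\tilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
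\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{Global Well-Posedness of the 3D Stochastic Primitive Equations with Depth-Dependent, Horizontally Rough Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence, pathwise uniqueness and continuous dependence on the data for the 3D primitive equations driven by fully three-dimensional transport noise. All components of the noise may depend on depth. They need one square integrable vertical derivative, bounded uniformly in the other variables, and no horizontal regularity. It\^o noise is covered in the whole range of stochastic parabolicity, and Stratonovich noise may have any intensity. The domain is a periodic layer or a Lipschitz cylinder with no-slip sides, with Neumann conditions for the velocity on the top and bottom. The proof compares the baroclinic velocity with a barrier which solves a stochastic Hamilton--Jacobi system.
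\end{abstract}

{\small\textbf{\textit{MSC2020---}} 35Q86, 60H15, 35R60, 76M35, 35B51}

\tableofcontents

\section{Introduction}

Large-scale ocean flow is commonly modelled by the primitive equations, in which hydrostatic balance replaces the vertical momentum equation. When the unresolved scales are represented by a random advecting field, the system is
\begin{equation}\label{eq:pe}
\begin{gathered}
\begin{aligned}
dv+\big[(v\cdot\nabla)v+w\partial_zv+\nabla\pi&+f_0\vec k\times v-\mu\Delta v-\nu\partial_{zz}v\big]dt\\
&=F_v\,dt+\sum_k\big[(\phi_k\cdot\nabla_3)v-\nabla\pi_k+G_{1,k}\big]dW^k,
\end{aligned}\\
\partial_z\pi=\beta_TgT,\qquad\partial_z\pi_k=0,\qquad\div v+\partial_zw=0,\\
\begin{aligned}
dT+\big[v\cdot\nabla T+w\partial_zT&-\mu\Delta T-\nu\partial_{zz}T\big]dt\\
&=F_T\,dt+\sum_k\big[\psi_k\cdot\nabla_3T+G_{2,k}\big]dW^k.
\end{aligned}
\end{gathered}
\end{equation}
Here $(v,w)$ is the velocity, $T$ is the temperature, $\pi$ and $\pi_k$ are the drift and martingale parts of the pressure, and $W^k$ are independent Brownian motions. The constants $\mu,\nu>0$ are the viscosities, $f_0$ is the Coriolis parameter and $\beta_Tg$ is the buoyancy coefficient. The operators $\nabla$, $\div$, $\Delta$ are horizontal and $\nabla_3$ is the full gradient. The $\Rb^3$-valued fields $\phi_k,\psi_k$ define the transport noise, and $G$ collects the remaining random forces.

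Without noise, weak solutions were constructed in \cite{LTW}, and global strong solutions in \cite{CT,Ko,KZ}. Solutions with one additional vertical derivative, called $z$-weak solutions, were studied in two dimensions in \cite{BGMR}. Their global well-posedness in three dimensions was proved in \cite{Ju}.

Global solutions for multiplicative noise without gradient dependence were obtained in \cite{DGTZ}. Brze\'zniak and Slav\'ik \cite{BS} constructed maximal strong solutions for small gradient-dependent noise in a cylinder with no-slip sides. Their global result \cite[Theorem 2.6]{BS} needs further structural conditions, which allow the noise to transport the vertical average of $v$ but not $v$ itself. In the horizontally periodic case, Agresti, Hieber, Hussein and Saal \cite{AHHS1,AHHS2} treated transport of the full velocity in the whole parabolic range, for coefficients in $W^{1,3+\delta}$. Agresti \cite{Ag} lowered the regularity to $C^\gamma$, $\gamma>1/2$, on $\Tb^3$. The global results of these three papers assume that
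\begin{equation}\label{eq:barotropic}
\phi_k^1\text{ and }\phi_k^2\text{ do not depend on }z.
\end{equation}
In the October 2026 version of \cite{AT}, condition \eqref{eq:barotropic} is described as the weakest one under which global well-posedness is known. It is restrictive: a divergence-free field which is tangent to the top and bottom and satisfies \eqref{eq:barotropic} is two-dimensional. See \cite{DMM} for a discussion of this obstacle, and \cite{SS} for the system with only horizontal viscosity under structural conditions on the noise.

Our main result, Theorem \ref{thm:global}, gives global well-posedness of $z$-weak solutions with the following improvements.
\begin{enumerate}
\item Condition \eqref{eq:barotropic} and the structural conditions of \cite{BS} are removed.
\item The coefficients need no horizontal regularity. We assume only $\phi,\psi\in L^\infty_{t,\omega,x,y}H^1_z(\ell^2)$.
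\item No-slip side walls are allowed, over any bounded Lipschitz cross-section. The noise need not satisfy a compatibility condition there.
\end{enumerate}
The only restriction on the size of It\^o noise is stochastic parabolicity, whose threshold is optimal by Example \ref{ex:sharp}. For Stratonovich noise there is no restriction on the size. Corollary \ref{cor:strong} gives the consequences for strong solutions, including those of \cite{BS}.

We do not treat a no-slip bottom or varying topography, so that open problem from \cite{BS} is not settled here. We also do not recover every variant of the earlier theorems. For instance, \cite{AHHS1,Ag} allow other classes of data and lower order terms, and less vertical regularity of $\phi^3$ and $\psi$. The hypotheses of \cite{BS} are stated for an abstract noise operator; ours cover both of the examples given there.

The earlier proofs follow \cite{CT} and estimate the baroclinic mode $\vt$ in $L^4$ or $L^6$. For general $\phi$ the noise in the equation for $\vt$ contains terms which are nonlocal in $z$, and their It\^o correction is not controlled by the dissipation of such a norm. We do not estimate $\vt$ itself. The offending terms are bounded in $L^2_{t,x,y}H^1_z$ by the energy, so we let them drive an auxiliary process $M$, which stays small shortly before a presumed blow-up. The drift of $M$ contains a term $q|\partial_zM|$, where $q\geq|w|$ does not depend on $z$. This term dominates the vertical advection of $M$, yet it contributes nothing to the $L^2$ estimate of $\partial_zM$. The excess of $\pm\vt$ over $M$ then satisfies an $L^4$ estimate, which is enough to exclude blow-up.

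Several ingredients are borrowed. The mode decomposition is from \cite{CT}, and the exponent $4$ is as in \cite{HK,AHHS1}. An auxiliary linear stochastic equation is subtracted in \cite{DGTZ}. Splitting data into a small critical part and a better remainder goes back to \cite{Ca}, and estimating positive parts by It\^o's formula is the usual way to prove maximum principles for SPDEs, see \cite{Kr}. Our local theory adapts the comparison of Galerkin approximations up to stopping times from \cite{GZ}. The new element is the nonlinear barrier.

Section 2 contains the setting, the results and examples. Section 3 constructs a maximal solution and proves a blow-up criterion of Serrin type. Section 4 constructs the barrier and excludes blow-up. The Appendix proves an It\^o formula and an existence lemma used in both parts.

\section{Mathematical setting}

\subsection{Reformulation of the problem}

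Let $\Mc_0$ be a bounded Lipschitz domain in $\Rb^2$ or the torus $\Tb^2$. Put $I=(-h,0)$ and $\Mc=\Mc_0\times I$, with top $\Gamma_i$, bottom $\Gamma_b$ and lateral boundary $\Gamma_l$, which is empty for the torus. For a fixed $\alpha\geq0$ we impose
\begin{gather*}
\partial_zv=0,\ w=0\ \text{ on }\Gamma_i\cup\Gamma_b,\qquad v=0\ \text{ on }\Gamma_l,\\
\nu\partial_zT+\alpha T=0\ \text{ on }\Gamma_i,\qquad\partial_{\vec n}T=0\ \text{ on }\Gamma_b\cup\Gamma_l.
\end{gather*}
The conditions on derivatives are understood through the weak formulation. We write
\[
f_z=\partial_zf,\qquad\bar f=\frac1h\int_If\,dz,\qquad\tilde f=f-\bar f.
\]
Incompressibility and the conditions on $w$ amount to
\[
\div\vb=0,\qquad w=w(v)=-\int_{-h}^z\div v\,dz'.
\]
Thus the unknown is $U=(v,T)$. We put $u=u(v)=(v,w(v))$.

\subsection{Function spaces and operators}

We use $|\cdot|$ for Euclidean and $\ell^2$ norms, $\nm{\cdot}_p$ for $L^p$ norms, $(\cdot,\cdot)$ for the product of $L^2(\Mc)$, and $\nm{\cdot}$ for the norm of $H^1(\Mc)$. Functions may be vector or $\ell^2$-valued. Let $H^1_l$ consist of the $H^1(\Mc)$ functions vanishing on $\Gamma_l$, and let
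\[
V_1=\{v\in(H^1_l)^2\mid\div\vb=0\},\qquad V=V_1\times H^1(\Mc).
\]
Let $H_1$ and $H$ be the closures of these spaces in $L^2$, and let $P$ be the orthogonal projection onto $H_1$. Since $H_1$ contains all fields with zero vertical mean,
\begin{equation}\label{eq:P}
f-Pf\ \text{ does not depend on }z.
\end{equation}

By $[f]_p$ and $[f]_z$ we denote the norms of $f(x,y,\cdot)$ in $L^p(I)$ and $H^1(I)$. They are functions on $\Mc_0$. The spaces $\Hc,\Vc,X,Y,\Xc$ are defined by the norms
\begin{gather*}
\nm f_\Hc^2=\nm f_2^2+\nm{f_z}_2^2,\qquad\nm f_\Vc^2=\nm f^2+\nm{f_z}^2,\\
\nm f_X=\nm{[f]_2}_4,\qquad\nm f_Y=\nm{[f]_\infty}_4,\qquad\nm f_\Xc=\nm{[f]_z}_4.
\end{gather*}
Minkowski's inequality, the 2D Ladyzhenskaya inequality and $[f]_\infty^2\leq C[f]_2[f]_z$ give
\begin{gather}
\label{eq:lady}
\nm f_X^2\leq C\nm f_2\nm f,\qquad\nm f_\Xc^2\leq C\nm f_\Hc\nm f_\Vc,\qquad\nm f_Y^2\leq C\nm f_X\nm f_\Xc,\\
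\label{eq:lower}
\nm{[\nabla_3f]_\infty}_2\leq\eps\nm{\nabla_3f_z}_2+C_\eps\nm{\nabla_3f}_2\qquad(\eps>0).
\end{gather}

Put $B(U,U')=u(v)\cdot\nabla_3U'$ and $B(U)=B(U,U)$. As $[w(v)]_\infty\leq C[\nabla v]_2$, we have
\begin{equation}\label{eq:B}
[u(v)\cdot\nabla_3f]_2\leq\min\big\{[v]_\infty[\nabla f]_2,\,[v]_2[\nabla f]_\infty\big\}+C[\nabla v]_2[f_z]_2.
\end{equation}
Call $\Phi\in C^2(\Rb)$ \emph{admissible} if $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ is bounded. For such $\Phi$, for $v\in V_1\cap\Vc$ and for scalar $f\in\Vc$,
\begin{equation}\label{eq:cancel}
\big(u(v)\cdot\nabla_3f,\Phi'(f)\big)=0.
\end{equation}
Indeed, integration by parts on horizontal slices turns the horizontal part into $-\int_\Mc\Phi(f)\div v$, and integration by parts on vertical lines turns the vertical part into $\int_\Mc\Phi(f)\div v$. All integrals converge absolutely by \eqref{eq:lady} and \eqref{eq:B}.

Let $\Df=\operatorname{diag}(\mu,\mu,\nu)$, fix $\iota\in\{0,1\}$, and define
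\begin{gather*}
L_kU=(L_kv,L_kT)=\big(P(\phi_k\cdot\nabla_3v),\ \psi_k\cdot\nabla_3T\big),\qquad\sigma_k(U)=L_kU+G_k(U),\\
a_\iota(U,U')=(\Df\nabla_3U,\nabla_3U')+\alpha\int_{\Gamma_i}TT'+\frac\iota2\sum_k(L_kU,L_kU').
\end{gather*}
The choice $\iota=0$ gives the It\^o system \eqref{eq:pe}. If $\phi_k,\psi_k$ are deterministic, divergence-free and tangent to $\partial\Mc$, then $L_k$ is skew-symmetric and $\frac12\sum_k(L_kU,L_kU')$ is the form of $-\frac12\sum_kL_k^2$. In that case $\iota=1$ gives the system with Stratonovich transport noise $\sum_kL_kU\circ dW^k$.

All coefficients may depend on $(t,\omega)$ in a progressively measurable way. We assume that the following hold for all $(t,\omega)$, with constants $K,\kappa>0$.
\begin{itemize}
\item[(H1)] $[\phi]_z+[\psi]_z\leq K$ a.e.\ on $\Mc_0$, where $\phi=(\phi_k)_k$ and $\psi=(\psi_k)_k$ are $\ell^2$-valued. If $\iota=1$, then also $\phi^3_k=\psi_k^3=0$ on $\Gamma_i\cup\Gamma_b$.
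\item[(H2)] For $\chi\in\{\phi,\psi\}$, a.e.\ on $\Mc$ and for all $\zeta\in\Rb^3$,
\[
2\Df\zeta\cdot\zeta-(1-\iota)\sum_k(\chi_k\cdot\zeta)^2\geq\kappa|\zeta|^2.
\]
\item[(H3)] The maps $F=(F_1,F_2):V\to H$ and $G=(G_1,G_2):V\to\ell^2(H)$ are $K$-Lipschitz. For $U,U'\in V$ and $\delta=U-U'$,
\begin{gather}
\label{eq:FG}
\nm{F(U)}_2+\nm{G(U)}_\Hc\leq K\nm U+\gamma,\\
\label{eq:mono}
\nm{\sigma(U)-\sigma(U')}_2^2\leq2a_\iota(\delta,\delta)-\kappa\nm\delta^2+K\nm\delta_2^2,
\end{gather}
where $\gamma\geq0$ is progressively measurable and $\Eb\int_0^t\gamma^2ds<\infty$ for all $t$.
\end{itemize}
For $\iota=1$, (H2) is no restriction. If $G$ is Lipschitz from $H$ to $\ell^2(H)$, then \eqref{eq:mono} follows from (H1) and (H2) after a change of constants. We state it separately so that $G$ may depend on gradients. System \eqref{eq:pe} corresponds to
\[
F(U)=\Big(P\Big[f_0\vec k\times v-\beta_Tg\nabla\int_z^0T\,dz'-F_v\Big],\,-F_T\Big),
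\]
which is allowed when $F_v,F_T\in L^2(\Omega\times(0,t)\times\Mc)$ for all $t$.

Finally, let $\Lambda=-\partial_{zz}$ on $I$, acting on each component with the boundary conditions $f_z(-h)=0$ and $f_z(0)+\alpha'f(0)=0$. Here $\alpha'=\alpha/\nu$ for the temperature and $\alpha'=0$ for all other unknowns. This operator is self-adjoint, with form $\int_If_z^2\,dz+\alpha'f(0)^2$ on $H^1(I)$. Let $S_n$ be its spectral projection for $[0,n^2]$. The operators $S_n$ preserve $H$ and $V$, converge strongly to the identity in both, and satisfy
\begin{equation}\label{eq:Sn}
[f-S_nf]_2\leq Cn^{-1}[f]_z,\qquad\nm{U-S_nU}\leq Cn^{-1}\nm U_\Vc\quad(U\in S_mV).
\end{equation}
Suppose that $f$ is a finite sum of eigenfunctions of $\Lambda$ with coefficients in $H^1(\Mc_0)$, and that $J\in\Hc$ is $\Rb^3$-valued with $J^3=0$ on $\Gamma_i\cup\Gamma_b$. Integration by parts in $z$ gives
\begin{equation}\label{eq:parts}
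(J,\nabla_3\Lambda f)=(J_z,\nabla_3f_z)+\alpha'\int_{\Gamma_i}(J^1,J^2)\cdot\nabla f.
\end{equation}

\subsection{Stochastic preliminaries}

Fix a stochastic basis $(\Omega,\Fc,(\Fc_t)_{t\geq0},\Pb)$ satisfying the usual conditions and carrying independent Brownian motions $W^k$. The letter $\mm$ denotes a continuous local martingale starting at zero, which may change from line to line. The notation
\begin{equation}\label{eq:ineq}
dZ+E\,dt\leq(\Xi Z+r)\,dt+d\mm
\end{equation}
means that $dZ=b\,dt+d\mm$ with $b+E\leq\Xi Z+r$. We use the following standard form of the stochastic Gronwall lemma; compare \cite[Lemma 5.3]{GZ}.

\begin{lemma}\label{lem:gronwall}
Let \eqref{eq:ineq} hold up to a bounded stopping time $\tau$, where $Z,E,\Xi,r$ are nonnegative and progressively measurable with integrable paths. Put $Z^*=\sup_{[0,\tau]}Z+\int_0^\tau E\,dt$. Then for all $\lambda,c_1,c_2>0$,
\[
\Pb\Big(Z^*\geq\lambda,\ \ Z(0)+\int_0^\tau r\,dt\leq c_1,\ \int_0^\tau\Xi\,dt\leq c_2\Big)\leq\frac{2c_1e^{c_2}}\lambda.
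\]
\end{lemma}

\begin{proof}
Let $\varrho(t)=\exp(-\int_0^t\Xi)$. Then $\varrho Z+\int_0^\cdot\varrho E\leq Z(0)+\int_0^\cdot r+\int_0^\cdot\varrho\,d\mm$. Restrict to $\{Z(0)\leq c_1\}$ and stop when $Z(0)+\int_0^\cdot r$ first exceeds $c_1$. The left side is then dominated by the nonnegative local martingale $c_1+\int_0^\cdot\varrho\,d\mm$. By the maximal inequality for supermartingales, the latter reaches $\lambda e^{-c_2}/2$ with probability at most $2c_1e^{c_2}/\lambda$.
\end{proof}

In particular, consider a sequence of inequalities \eqref{eq:ineq} in which $\int_0^\tau\Xi$ is bounded in probability. If $Z(0)+\int_0^\tau r$ is bounded in probability, or tends to zero in probability, then so does $Z^*$. Unless indicated otherwise, constants $c,C>0$ depend only on $\Mc,\mu,\nu,\alpha,K,\kappa$.

\subsection{Definition of solutions}

\begin{definition}
Let $\tau$ be a bounded stopping time. A pair $(U,\tau)$ is a \emph{local $z$-weak solution} with initial value $U_0$ if $U(\cdot\wedge\tau)$ is adapted, almost surely
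\[
U\in C([0,\tau];H)\cap L^\infty(0,\tau;\Hc)\cap L^2(0,\tau;V\cap\Vc),
\]
and for each $U'\in V$, almost surely for all $t\leq\tau$,
\begin{multline}\label{eq:weak}
(U(t),U')+\int_0^t\big[a_\iota(U,U')+(B(U)+F(U),U')\big]ds\\
=(U_0,U')+\sum_k\int_0^t(\sigma_k(U),U')\,dW^k.
\end{multline}
A process $U$ is a \emph{global $z$-weak solution} if $(U,t)$ is a local one for every $t>0$.
\end{definition}

The nonlinear term is well defined, since $|(B(U),U')|\leq C\nm U_\Xc\nm U\nm{U'}_X$ by \eqref{eq:B}. These solutions are strong in the probabilistic sense.

\subsection{Main results and examples}

\begin{theorem}\label{thm:global}
Assume \textup{(H1)--(H3)}. For every $\Fc_0$-measurable $U_0$ with values in $H\cap\Hc$ there is a global $z$-weak solution $U$. Every local $z$-weak solution with the same initial value is a restriction of $U$.

If $U_0^n$ are further such initial values and $U_0^n\to U_0$ in $H$ in probability, then the corresponding solutions converge to $U$ in probability in $C([0,t];H)\cap L^2(0,t;V)$ for every $t>0$.
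\end{theorem}

\begin{corollary}\label{cor:strong}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item If $\iota=0$ and the hypotheses of the maximal existence theorem \cite[Theorem 2.5]{BS} hold for the boundary conditions above, then the maximal strong solution given by that theorem is global.
\item Let $\Mc_0=\Tb^2$, $|\nabla\phi|+|\nabla\psi|\leq K$ and $\nm{\nabla G(U)}_2\leq K\nm U+\gamma$. If $U_0\in V$ a.s., then a.s.\ $U\in L^\infty(0,t;H^1(\Mc))\cap L^2(0,t;H^2(\Mc))$ for all $t>0$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $\sigma_{1,k}(v)=P(\phi_k\cdot\nabla_3v+\alpha_kv+\chi_k)$, where
\[
\sum_k\big(\nm{\phi_k}_{C^1}^2+\alpha_k^2+\nm{\chi_k}^2\big)<\infty.
\]
This is \cite[Example 1]{BS}, for which that paper gives only local solutions, for small coefficients. Theorem \ref{thm:global} applies whenever (H2) holds. The noise $\phi_k\cdot\nabla\vb+\alpha_kv+\chi_k$ of \cite[Example 2]{BS} is covered by placing all of it in $G$.
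\end{example}

\begin{example}
Let $\Psi_k$ and $\Psi_k'$ be scalar and $\Rb^2$-valued Lipschitz functions on $\Mc_0$ which vanish on $\partial\Mc_0$. Let $b_k\in H^1(I)$ and $c_k\in H^2(I)\cap H^1_0(I)$. The fields
\[
\phi_k=\big(b_k\nabla^\perp\Psi_k+(\partial_zc_k)\Psi_k',\ -c_k\div\Psi_k'\big)
\]
describe sheared eddies and overturning cells. They are divergence-free, tangent to the boundary, and in general discontinuous. If $\sum_k[\phi_k]_z^2$ is bounded, Theorem \ref{thm:global} applies to the corresponding Stratonovich noise, whatever its size. On the torus, (H1) also admits 2D Kraichnan noise of any positive H\"older exponent, multiplied by any profile in $H^1(I)$.
\end{example}

\begin{example}\label{ex:sharp}
The theorem fails if $\kappa=0$ is allowed. Let $\Mc_0=(\Rb/2\pi\mathbb Z)^2$, $\iota=0$ and $F=G=\psi=0$, and take the single field $\phi_1=(b,0,0)$ with $b^2\geq2\mu$. By It\^o's formula,
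\[
v^n=n^{-1}e^{(b^2/2-\mu)n^2t}\big(0,\ \sin n(x+bW^1_t)\big),\qquad T^n=0
\]
are solutions. Their initial values tend to zero in $H$, but $\int_0^1\nm{v^n}^2dt$ is bounded below by a positive constant.
\end{example}

\section{Existence of maximal solutions}\label{sec:max}

Solutions can be glued along a countable $\Fc_0$-measurable partition of $\Omega$. In proving existence we may therefore assume that $\nm{U_0}_\Hc$ is bounded.

For $v\in Y$ define
\[
\Sc(v)=\inf\big\{\nm{f_1}_{L^4(\Mc_0)}^4+\nm{f_2}_{L^4(\Mc)}^8\ \big|\ f_1,f_2\geq0,\ |v|\leq f_1+f_2\big\},
\]
where $f_1$ does not depend on $z$. This combines the Serrin conditions of dimensions two and three. Replacing $f_1$ by $f_1+[v'-v]_\infty$ shows that $\Sc$ is upper semicontinuous on $Y$, hence Borel, and gives the second of the bounds
\begin{equation}\label{eq:S}
\Sc(v)\leq\nm v_Y^4,\qquad\Sc(v')\leq8\Sc(v)+8\nm{v'-v}_Y^4.
\end{equation}
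The aim of this section is the following result.

\begin{proposition}\label{prop:max}
There are bounded stopping times $0<\tau_1<\tau_2<\dots$ with limit $\xi$, and a process $U$ on $[0,\xi)$, such that each $(U,\tau_R)$ is a local $z$-weak solution. Almost surely on $\{\xi<\infty\}$,
\begin{gather}
\label{eq:energy.xi}
\sup_{t<\xi}\nm U_2^2+\int_0^\xi\nm U^2dt<\infty,\\
\label{eq:blowup}
\int_0^\xi\Sc(v)\,dt=\infty.
\end{gather}
\end{proposition}

\subsection{Approximation scheme}

We discretize only the vertical variable. Let $U^n=(v^n,T^n)$ be $S_nH$-valued, start at $S_nU_0$, and satisfy \eqref{eq:weak} for $U'\in S_nV$. All vertical norms are equivalent on the range of $S_n$. Hence, by \eqref{eq:B} and (H3), Lemma \ref{lem:exist} applies with $\Hb=S_nH$, $\Vb=S_nV$, $\nm\cdot_\Xb=\nm\cdot_X$ and $Q=-B$. Lemma \ref{lem:ito}, \eqref{eq:cancel} and (H3) give
\begin{equation}\label{eq:energy}
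d\nm{U^n}_2^2+c\nm{U^n}^2dt\leq C\big(\nm{U^n}_2^2+\gamma^2\big)dt+d\mm.
\end{equation}
By Lemma \ref{lem:gronwall}, $U^n$ is global, and the sequence $(U^n)$ is bounded in probability in $C([0,t];H)\cap L^2(0,t;V)$ for every $t$.

\begin{lemma}\label{lem:vertical}
With constants independent of $n$, and with $r_n=C(\nm{U^n}^2+\gamma^2)$,
\begin{align}
\label{eq:vz}
d\nm{v^n_z}_2^2+c\nm{v^n_z}^2dt&\leq\big[C\Sc(v^n)\nm{v^n_z}_2^2+r_n\big]dt+d\mm,\\
\label{eq:Tz}
d(T^n,\Lambda T^n)+c\nm{T^n_z}^2dt&\leq\big[C\big(\nm{v^n}_\Vc^2+\nm{v^n}_\Xc^4\big)\nm{T^n}_\Hc^2+r_n\big]dt+d\mm.
\end{align}
\end{lemma}

\begin{proof}
We omit $n$ from the unknowns. Let $(f,\chi)$ be $(v,\phi)$ or $(T,\psi)$, and let $a_\iota,F,G,\sigma$ stand for the corresponding components. Lemma \ref{lem:ito}, applied to $\Lambda^{1/2}f$, gives
\[
d(f,\Lambda f)+2\big[a_\iota(f,\Lambda f)+(u\cdot\nabla_3f+F,\Lambda f)\big]dt=(S_n\sigma,\Lambda S_n\sigma)\,dt+d\mm.
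\]
First, $a_0(f,\Lambda f)\geq(\Df\nabla_3f_z,\nabla_3f_z)$. Next, $(S_n\sigma,\Lambda S_n\sigma)\leq(1+\eps)\nm{\sigma_z}_2^2+C_\eps\nm\sigma_2^2$, and by \eqref{eq:P},
\[
\sigma_z=\chi\cdot\nabla_3f_z+\chi_z\cdot\nabla_3f+G_z.
\]
By (H1) we have $\nm{\chi_z\cdot\nabla_3f}_2\leq K\nm{[\nabla_3f]_\infty}_2$. Thus \eqref{eq:lower} and \eqref{eq:FG} yield, for every $\eps>0$,
\[
(S_n\sigma,\Lambda S_n\sigma)\leq\nm{\chi\cdot\nabla_3f_z}_2^2+\eps\nm{\nabla_3f_z}_2^2+C_\eps(\nm U^2+\gamma^2).
\]
If $\iota=1$, apply \eqref{eq:parts} componentwise to $J=\sum_k\chi_kL_kf$. By (H1) and \eqref{eq:P}, both $J_z-\sum_k\chi_k(\chi_k\cdot\nabla_3f_z)$ and $[J]_\infty$ have $L^2$ norm at most $C\nm{[\nabla_3f]_\infty}_2$. Therefore
\[
\sum_k(L_kf,L_k\Lambda f)=(J,\nabla_3\Lambda f)\geq\nm{\chi\cdot\nabla_3f_z}_2^2-\eps\nm{\nabla_3f_z}_2^2-C_\eps\nm f^2.
\]
For both values of $\iota$, (H2) and \eqref{eq:FG} now give
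\[
d(f,\Lambda f)+c\nm{f_z}^2dt\leq\big[2|(u\cdot\nabla_3f,\Lambda f)|+r_n\big]dt+d\mm.
\]

For $f=v$, integration by parts gives
\[
(u\cdot\nabla_3v,\Lambda v)=\int_\Mc(v_z\cdot\nabla)v\cdot v_z-(\div v)|v_z|^2.
\]
After one more horizontal integration by parts, this is bounded in modulus by $C\int_\Mc|v||v_z||\nabla v_z|$. If $|v|\leq f_1+f_2$ as in the definition of $\Sc$, the last integral is at most
\begin{multline*}
\big(\nm{f_1}_4\nm{v_z}_X+\nm{f_2}_4\nm{v_z}_4\big)\nm{v_z}\\
\leq C\nm{f_1}_4\nm{v_z}_2^{1/2}\nm{v_z}^{3/2}+C\nm{f_2}_4\nm{v_z}_2^{1/4}\nm{v_z}^{7/4}.
\end{multline*}
Young's inequality proves \eqref{eq:vz}. For $f=T$ we use that $H^1(I)$ is an algebra and that $w$ vanishes at both ends of $I$:
\[
|(v\cdot\nabla T,\Lambda T)|\leq C\nm v_\Xc\nm T_\Vc\nm T_\Xc,\qquad
|(wT_z,\Lambda T)|=\tfrac12\Big|\int_\Mc w_zT_z^2\Big|\leq C\nm v_\Vc\nm T_\Xc^2.
\]
Now \eqref{eq:lady} and Young's inequality prove \eqref{eq:Tz}.
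\end{proof}

For $R\in\Nb$ put
\[
N_n(t)=t+\nm{v^n}_{L^4(0,t;Y)},\qquad\tau^n_R=\inf\{t\mid N_n(t)\geq R\}\leq R.
\]
Apply Lemma \ref{lem:gronwall} first to \eqref{eq:vz}, using \eqref{eq:S}. Then apply it to \eqref{eq:Tz}, using \eqref{eq:lady} and $\nm{T^n}_\Hc^2\leq\nm{T^n}_2^2+(T^n,\Lambda T^n)$. We find that for each $R$,
\begin{equation}\label{eq:bounded}
\sup_{[0,\tau_R^n]}\nm{U^n}_\Hc^2+\int_0^{\tau_R^n}\big(\nm{U^n}_\Vc^2+\nm{U^n}_\Xc^4\big)dt\quad\text{is bounded in probability.}
\end{equation}

\subsection{Uniqueness and convergence of the approximations}

Let $U,U'\in V\cap\Vc$ and $\delta=U'-U$. By \eqref{eq:cancel}, \eqref{eq:B} and \eqref{eq:lady},
\begin{equation}\label{eq:Bdiff}
\begin{split}
|(B(U')-B(U),\delta)|=|(B(\delta,U),\delta)|&\leq C\nm U_\Vc\nm\delta_X^2+C\nm U_\Xc\nm\delta\nm\delta_X\\
&\leq\eps\nm\delta^2+C_\eps\Xi(U)\nm\delta_2^2,
\end{split}
\end{equation}
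where $\Xi(U)=1+\nm U_\Vc^2+\nm U_\Xc^4$. By Lemma \ref{lem:ito} and (H3), the difference of two local solutions therefore satisfies
\begin{equation}\label{eq:stab}
d\nm\delta_2^2+c\nm\delta^2dt\leq C\,\Xi(U)\nm\delta_2^2\,dt+d\mm
\end{equation}
on their common interval. The weight $\Xi(U)$ is a.s.\ integrable there and involves only one of the two solutions. Lemma \ref{lem:gronwall} thus gives pathwise uniqueness. Once global existence is known, it also gives the last assertion of Theorem \ref{thm:global}.

\begin{lemma}\label{lem:cauchy}
Fix $R$ and put $\tau=\tau_R^n\wedge\tau_R^m$. As $n,m\to\infty$,
\[
d_R(n,m):=\sup_{[0,\tau]}\nm{U^m-U^n}_2+\nm{U^m-U^n}_{L^2(0,\tau;V)}+\nm{U^m-U^n}_{L^4(0,\tau;Y)}\to0
\]
in probability.
\end{lemma}

\begin{proof}
Let $m\geq n$, $\delta=U^m-U^n$ and $U^\flat=U^m-S_nU^m$, so that $S_n\delta=\delta-U^\flat$. The It\^o formula for $\nm\delta_2^2$ differs in two places from the one leading to \eqref{eq:stab}. The drift has the additional term
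\[
-2a_\iota(U^n,U^\flat)-2(B(U^n)+F(U^n),U^\flat),
\]
and the It\^o correction is
\[
\nm{S_m\sigma(U^m)-S_n\sigma(U^n)}_2^2\leq\nm{\sigma(U^m)-\sigma(U^n)}_2^2+\nm{(1-S_n)\sigma(U^m)}_2^2.
\]
By \eqref{eq:Sn} we have $\nm{U^\flat}\leq Cn^{-1}\nm{U^m}_\Vc$ and $\nm{U^\flat}_X\leq Cn^{-1}\nm{U^m}_\Xc$. Also $\nm{\sigma(U^m)}_\Hc\leq C(\nm{U^m}_\Vc+\gamma)$. Hence
\[
d\nm\delta_2^2+c\nm\delta^2dt\leq C\big[\Xi(U^n)\nm\delta_2^2+n^{-1}\big(\Xi(U^n)+\Xi(U^m)+\gamma^2\big)\big]dt+d\mm.
\]
Since $\delta(0)\to0$ in $H$, Lemma \ref{lem:gronwall} and \eqref{eq:bounded} show that the first two terms of $d_R$ tend to zero. By \eqref{eq:lady} so does $\nm\delta_{L^4(0,\tau;X)}$. The last inequality in \eqref{eq:lady} and \eqref{eq:bounded} then handle the third term.
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}

\emph{Step 1: the stopping times.} Choose $n_j\uparrow\infty$ such that a.s.\ $\sum_jd_R(n_j,n_{j+1})<\infty$ for all $R$. We write $j$ in place of $n_j$. For all $t\geq0$,
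\[
|N_j(t)\wedge R-N_{j+1}(t)\wedge R|\leq d_R(j,j+1).
\]
Up to $\tau_R^j\wedge\tau_R^{j+1}$ this is the triangle inequality. Afterwards one of the two terms equals $R$, and the other is at least $R-d_R(j,j+1)$ by monotonicity.

Thus $N_j$ converges pointwise to an adapted nondecreasing process $N$ with values in $[0,\infty]$. Each $N\wedge R$ is continuous, $N(0)=0$ and $N(t)\geq t$. The stopping times $\tau_R=\inf\{t\mid N(t)\geq R\}\leq R$ satisfy $N(\tau_R)=R$, so they are positive and strictly increasing. Moreover, a.s.\ $\tau_R<\tau_{R+1}^j$ for all large $j$. Hence there is a process $U$ on $[0,\xi)$ such that a.s., for all $R$,
\begin{equation}\label{eq:conv}
U^j\to U\quad\text{in }C([0,\tau_R];H)\cap L^2(0,\tau_R;V)\cap L^4(0,\tau_R;Y).
\end{equation}
In particular $\tau_R+\nm v_{L^4(0,\tau_R;Y)}=R$, and so
\begin{equation}\label{eq:Yblow}
\nm v_{L^4(0,\xi;Y)}=\infty\quad\text{a.s.\ on }\{\xi<\infty\}.
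\end{equation}

\emph{Step 2: the equation.} A sequence which is bounded in probability has an a.s.\ finite lower limit. By \eqref{eq:bounded} and weak lower semicontinuity, $U\in L^\infty(0,\tau_R;\Hc)\cap L^2(0,\tau_R;\Vc)$ a.s. For $U'\in S_nV$, polarization of \eqref{eq:cancel} gives
\[
(B(U^j),U')=-(B(U^j,U'),U^j).
\]
By \eqref{eq:B} and \eqref{eq:conv}, this converges in $L^1(0,\tau_R)$ to $(B(U),U')$. The other coefficients in \eqref{eq:weak} are Lipschitz on $V$, so the corresponding integrals converge in probability. Thus \eqref{eq:weak} holds for $U'\in S_nV$, and by density for $U'\in V$. Inequality \eqref{eq:energy} holds for $U$ on each $[0,\tau_R]$ with the same proof. Lemma \ref{lem:gronwall} on $[0,t\wedge\tau_R]$, with $R\to\infty$, gives \eqref{eq:energy.xi}.

\emph{Step 3: the blow-up criterion.} For $i\in\Nb$ let
\[
\Omega_i=\Big\{\xi<\infty,\ \ \nm{U_0}_\Hc^2+\int_0^\xi\big(\Sc(v)+\nm U^2+\gamma^2\big)dt\leq i\Big\}.
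\]
Put $Z_R(v)=\sup_{[0,\tau_R]}\nm{v_z}_2^2+c\int_0^{\tau_R}\nm{v_z}^2dt$. By \eqref{eq:S} and \eqref{eq:conv}, a.s.\ on $\Omega_i$ we have, for all large $j$,
\[
\int_0^{\tau_R}\Sc(v^j)\,dt\leq9i,\qquad\nm{v_z^j(0)}_2^2+\int_0^{\tau_R}r_j\,dt\leq Ci.
\]
Also $Z_R(v)\leq\liminf_jZ_R(v^j)$. Apply Lemma \ref{lem:gronwall} to \eqref{eq:vz} on $[0,\tau_R]$ and use Fatou's lemma. This gives
\[
\Pb(\Omega_i\cap\{Z_R(v)>\lambda\})\leq C_i/\lambda,
\]
with $C_i$ independent of $R$. Hence $\sup_RZ_R(v)<\infty$ a.s.\ on $\Omega_i$. By \eqref{eq:energy.xi} and \eqref{eq:lady}, $v\in L^4(0,\xi;Y)$ a.s.\ on $\Omega_i$. Now \eqref{eq:Yblow} forces $\Pb(\Omega_i)=0$ for every $i$, which together with \eqref{eq:energy.xi} proves \eqref{eq:blowup}.\qed

\section{Existence of global solutions}

Let $U$, $\tau_R$ and $\xi$ be as in Proposition \ref{prop:max}. The index $e$ ranges over the four vectors $\pm(1,0)$, $\pm(0,1)$. Put
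\[
\Df_\phi=\Df+\frac\iota2\sum_k\phi_k\otimes\phi_k,\qquad\phi_k^h=(\phi_k^1,\phi_k^2,0).
\]
By (H2),
\begin{equation}\label{eq:parab}
2\Df_\phi\zeta\cdot\zeta-\sum_k(\phi_k\cdot\zeta)^2\geq\kappa|\zeta|^2.
\end{equation}
For scalar $\varphi\in H^1_l$ the pair $(e\tilde\varphi,0)$ belongs to $V$. Using it in \eqref{eq:weak}, we find that $s_e=e\cdot\vt$ satisfies
\begin{equation}\label{eq:baroclinic}
\begin{split}
d(s_e,\varphi)&+(\Df_\phi\nabla_3s_e+J_e,\nabla_3\varphi)\,dt+(u\cdot\nabla_3s_e,\varphi)\,dt\\
&=\big(e\cdot[\overline{u\cdot\nabla_3v}-v\cdot\nabla\vb-\tilde F_1],\varphi\big)dt+\sum_k(\phi_k\cdot\nabla_3s_e+g_{e,k},\varphi)\,dW^k,
\end{split}
\end{equation}
where
\begin{align*}
g_{e,k}&=e\cdot\big[\phi_k\cdot\nabla_3\vb-\overline{\phi_k\cdot\nabla_3v}+\tilde G_{1,k}(U)\big],\\
J_e&=\frac\iota2\sum_k\Big(\phi_k\;e\cdot\big[\phi_k\cdot\nabla_3\vb-(1-P)(\phi_k\cdot\nabla_3v)\big]-\overline{\phi_k^h\;(e\cdot L_kv)}\Big).
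\end{align*}
Apart from $\tilde G_1$, these expressions depend on $z$ only through the coefficients $\phi_k$; see \eqref{eq:P}. Therefore (H1) and \eqref{eq:FG} give
\begin{equation}\label{eq:gJ}
\nm{g_e}_\Hc+\nm{J_e}_\Hc\leq C(\nm U+\gamma),\qquad J_e^3=0\ \text{ on }\Gamma_i\cup\Gamma_b.
\end{equation}
So the energy alone controls one vertical derivative of $g_e$ and $J_e$.

Integration by parts in $z$ shows that $u\cdot\nabla_3v$ and $v\cdot\nabla v+(\div v)v$ have the same vertical mean. We can thus fix $c_h$, depending only on $h$, such that the $z$-independent functions $p=c_h[v]_2$ and $q=c_h[\nabla v]_2$ satisfy
\[
|\vb|\leq p,\qquad|w|+|\nabla\vb|\leq q,\qquad|\overline{u\cdot\nabla_3v}|\leq pq.
\]
Given an $\Rb^4$-valued $M=(M_e)_e\in\Vc$, put
\[
\theta_e=s_e-M_e,\qquad\theta^+=\sum_e\theta_e^+,
\]
where $\theta_e^+$ is the positive part of $\theta_e$. Then
\begin{equation}\label{eq:vbound}
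|v|\leq p+C[M]_z+\theta^+.
\end{equation}
Consequently there is $C_0=C_0(h)$ such that, pointwise,
\begin{equation}\label{eq:pointwise}
\begin{split}
-u\cdot\nabla_3M_e+e\cdot[\overline{u\cdot\nabla_3v}-v\cdot\nabla\vb]&\leq q|\partial_zM_e|+pq+|v|\big(q+|\nabla M_e|\big)\\
&\leq q|\partial_zM_e|+Q(M)+C_0\theta^+\big(q+[\nabla M]_z\big),
\end{split}
\end{equation}
where
\[
Q(M)=C_0\big(p+[M]_z\big)\big(q+[\nabla M]_z\big).
\]
The equation for $M$ will be chosen to cancel $g_e$, $J_e$ and the first two terms on the right of \eqref{eq:pointwise}.

\subsection{Construction of the barrier}

Fix $\eta\in(0,1)$ and let $\Ec=1+\gamma^2+\nm U^2+\nm v_X^4$. By \eqref{eq:energy.xi} and \eqref{eq:lady}, $\int_0^\xi\Ec\,dt<\infty$ a.s.\ on $\{\xi<\infty\}$. Hence we can fix $R$ so large that the stopping times
\[
\rho=\tau_R,\qquad\rho'=\xi\wedge\inf\Big\{t\in[\rho,\xi)\ \Big|\ \int_\rho^t\Ec\,ds\geq\eta\Big\}\leq\rho+1
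\]
satisfy
\begin{equation}\label{eq:rho}
\Pb(\xi<\infty,\ \rho'<\xi)\leq\eta.
\end{equation}
From time $\rho'$ on, we set $p,q,g_e,J_e$ equal to zero.

On $[0,\tau_{R+1}]$ the path $v$ is continuous in $L^2$ and essentially bounded in $\Hc$. So $v(\rho)\in\Hc$, and $[\vt(\rho)]_\infty\in L^2(\Mc_0)$. Let $j_*$ be the least positive integer for which
\[
M^0=\big([\vt(\rho)]_\infty-j_*\big)^+\quad\text{satisfies}\quad\nm{M^0}_2^2\leq\eta.
\]
Then $j_*$ is a.s.\ finite and $\Fc_\rho$-measurable, $M^0$ does not depend on $z$, and $s_e(\rho)-M^0\leq j_*$.

For $m\in\Nb$ consider the following system for $t\geq\rho$, with $M_e(\rho)=M^0$ and test functions $\varphi\in H^1_l$:
\begin{equation}\label{eq:barrier}
\begin{split}
d(M_e,\varphi)+(\Df_\phi\nabla_3M_e+J_e,\nabla_3\varphi)\,dt={}&\big((q\wedge m)|\partial_zM_e|+Q(M),\varphi\big)dt\\
&+\sum_k(\phi_k\cdot\nabla_3M_e+g_{e,k},\varphi)\,dW^k.
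\end{split}
\end{equation}
The truncation at level $m$ serves only to construct $M$. Below, $c$ and $C$ do not depend on $\eta$, $R$ or $m$.

\begin{proposition}\label{prop:barrier}
For every $m$ there are a stopping time $\rho_m\in[\rho,\rho']$ and an adapted solution $M=M^{(m)}$ of \eqref{eq:barrier} with paths in $C([\rho,\rho_m];\Hc)\cap L^2(\rho,\rho_m;\Vc\cap H^1_l)$ such that
\begin{equation}\label{eq:Mbound}
\int_\rho^{\rho_m}\big(\nm M_\Vc^2+\nm M_\Xc^4\big)dt\leq C\quad\text{a.s.},\qquad\Pb(\rho_m<\rho')\leq C\eta.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} Let $\Hb$ be the $\Rb^4$-valued space $\Hc$ with the product
\[
\langle f,f'\rangle=\varpi(f,f')+(f_z,f_z'),
\]
where $\varpi\geq1$ is fixed below. Let
\[
\Vb=\{M\in\Vc\cap H^1_l\mid M_z=0\text{ on }\Gamma_i\cup\Gamma_b\}
\]
carry the norm of $\Vc$, and let $\nm\cdot_\Xb=\nm\cdot_\Xc$. The embedding $\Vb\subset\Hb$ is compact. It is dense, since $\Vb$ contains all finite sums of Neumann eigenfunctions with coefficients in $H^1_0(\Mc_0)$.

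We regard \eqref{eq:barrier} as an equation in $\Vb'$ as follows. The flux $J=\Df_\phi\nabla_3M_e+J_e$ acts on $M'\in\Vb$ by $\langle J,\nabla_3M'_e\rangle$, and a source $f$ in the $e$-th equation acts by $(f,(\varpi+\Lambda)M'_e)$. By (H1) and \eqref{eq:gJ}, $J^3$ vanishes on $\Gamma_i\cup\Gamma_b$. Hence, if $M'$ is a finite sum as above, \eqref{eq:parts} shows that testing this equation with $M'$ gives \eqref{eq:barrier} with $\varphi=(\varpi+\Lambda)M'_e$. Such $\varphi$ are dense in $H^1_l$, so a solution in $\Vb'$ solves \eqref{eq:barrier}.

By \eqref{eq:parab}, (H1) and \eqref{eq:lower},
\[
2\langle\Df_\phi\nabla_3M,\nabla_3M\rangle-\nm{\phi\cdot\nabla_3M}_\Hb^2\geq(\varpi\kappa-C)\nm{\nabla_3M}_2^2+\frac\kappa2\nm{\nabla_3M_z}_2^2,
\]
with $C$ independent of $\varpi$. Fix $\varpi$ so that $\varpi\kappa-C\geq\kappa$. The right side is then at least $c\nm M_\Vc^2-C\nm M_\Hb^2$.

The map $M\mapsto(q\wedge m)|\partial_zM_e|$ is $m$-Lipschitz from $\Hb$ to $L^2$, so including it preserves \eqref{eq:Amono}, with a constant depending on $m$. Since $Q(M)$ does not depend on $z$, it acts on $M'$ by $\varpi\sum_e(Q(M),M'_e)$. By H\"older's inequality it satisfies \eqref{eq:Q} with $b_1=\nm p_4$ and $b_2=\nm q_2$. Finally, $\int_\rho^\infty(\nm{g_e}_\Hc^2+\nm{J_e}_\Hc^2)dt\leq C\eta$ by \eqref{eq:gJ}. Lemma \ref{lem:exist}, started at $\rho$, gives a solution which exists as long as $\nm{M(t)}_\Hb^2+\int_\rho^t\nm M_\Vc^2ds$ stays bounded.

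\emph{Step 2: an estimate independent of $m$.} The function $q$ does not depend on $z$, and $\partial_zM_e$ vanishes at both ends of $I$. Therefore
\begin{equation}\label{eq:key}
\big((q\wedge m)|\partial_zM_e|,\Lambda M_e\big)=-\frac12\int_{\Mc_0}(q\wedge m)\int_I\partial_z\big(|\partial_zM_e|\,\partial_zM_e\big)\,dz=0.
\end{equation}
So the two source terms contribute to the It\^o formula for $\nm M_\Hb^2$ at most
\begin{align*}
2\varpi\sum_e\big(q|\partial_zM_e|+Q(M),|M_e|\big)&\leq C\big(\nm p_4+\nm M_\Xc\big)\big(\nm q_2+\nm M_\Vc\big)\nm M_\Xc\\
&\leq\eps\nm M_\Vc^2+C_\eps\big(\Ec+\nm M_\Xc^4\big).
\end{align*}
With \eqref{eq:gJ} and \eqref{eq:lady} we obtain, before time $\rho'$,
\[
d\nm M_\Hb^2+c_1\nm M_\Vc^2\,dt\leq C_1\big(\nm M_\Hb^2+\Ec+\nm M_\Hb^2\nm M_\Vc^2\big)dt+d\mm.
\]
Define
\[
\rho_m=\rho'\wedge\inf\Big\{t\geq\rho\ \Big|\ \nm{M(t)}_\Hb^2+\int_\rho^t\nm M_\Vc^2\,ds\geq\frac{c_1}{2C_1}\Big\}.
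\]
By Step 1, $M$ exists on $[\rho,\rho_m]$. The first bound in \eqref{eq:Mbound} follows from this definition and \eqref{eq:lady}. On $[\rho,\rho_m)$ the quartic term is absorbed by the left side. Since $\nm{M(\rho)}_\Hb^2+\int_\rho^{\rho'}\Ec\,dt\leq C\eta$ and $\rho'\leq\rho+1$, Lemma \ref{lem:gronwall} gives the second bound.
\end{proof}

\subsection{\texorpdfstring{$L^4$}{L4} estimates}

For $\ell\in\Nb$ let $\Phi_\ell$ be the admissible function with $\Phi_\ell''(s)=12(s^+\wedge\ell)^2$. It equals $(s^+)^4$ for $s\leq\ell$. Put $\beta_\ell(s)=(s^+\wedge\ell)s^+$. Direct computation gives
\begin{equation}\label{eq:Phi}
\begin{gathered}
\beta_\ell^2\leq\Phi_\ell,\qquad3(\beta_\ell')^2\leq\Phi_\ell'',\qquad s^+\Phi_\ell'\leq12\beta_\ell^2,\\
0\leq\Phi_\ell'\leq12\min\{\beta_\ell^{3/2},\ell^2s^+\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:L4}
There is $\lambda<\infty$ with the following property. For every $\ell\in\Nb$ there is $m=m(\ell)$ such that $\theta_e=s_e-M_e^{(m)}$ satisfies
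\[
\Pb\Big(\sup_{\rho\leq t<\rho_m}\sum_e\int_\Mc\Phi_\ell(\theta_e)>\lambda\Big)\leq3\eta.
\]
\end{proposition}

\begin{proof}
We work on $[\rho,\rho_m\wedge\tau_{R'}]$ with $R'>R$. Constants do not depend on $\ell$ or $R'$. Put $\Theta=\sum_e\int_\Mc\Phi_\ell(\theta_e)$ and $\beta=(\beta_\ell(\theta_e))_e$.

Subtract \eqref{eq:barrier} from \eqref{eq:baroclinic}. The terms $J_e$ and $g_e$ cancel, and we get
\[
d(\theta_e,\varphi)+\big[(\Df_\phi\nabla_3\theta_e,\nabla_3\varphi)+(u\cdot\nabla_3\theta_e,\varphi)\big]dt=(f_e,\varphi)\,dt+\sum_k(\phi_k\cdot\nabla_3\theta_e,\varphi)\,dW^k,
\]
where, by \eqref{eq:pointwise},
\begin{equation}\label{eq:fe}
f_e\leq C_0\theta^+\big(q+[\nabla M]_z\big)+|\tilde F_1|+(q-m)^+|\partial_zM_e|.
\end{equation}
By \eqref{eq:B}, the functions $[f_e]_2$ and $[u\cdot\nabla_3\theta_e]_2$ belong to $L^{4/3}$ in $(t,x,y)$ on our interval. So Lemma \ref{lem:ito} applies. The advection term vanishes by \eqref{eq:cancel}. The viscous term and the It\^o correction carry the same weight $\Phi_\ell''(\theta_e)$, so \eqref{eq:parab} and \eqref{eq:Phi} give
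\[
d\Theta+c\nm{\nabla_3\beta}_2^2\,dt\leq\sum_e\big(f_e,\Phi_\ell'(\theta_e)\big)dt+d\mm.
\]
Since $\Phi_\ell'\geq0$, we may insert \eqref{eq:fe}. We estimate its three terms in turn.

As $\Phi_\ell'$ is nondecreasing, \eqref{eq:Phi} applied to the largest $\theta_e$ gives $\theta^+\sum_e\Phi_\ell'(\theta_e)\leq C|\beta|^2$. The factor $q+[\nabla M]_z$ does not depend on $z$. By \eqref{eq:lady}, the first term therefore contributes at most
\[
C\big(\nm q_2+\nm M_\Vc\big)\nm\beta_X^2\leq\eps\nm\beta^2+C_\eps\big(\Ec+\nm M_\Vc^2\big)\Theta.
\]
By the 3D Gagliardo--Nirenberg inequality, the second contributes at most
\[
C\nm{F(U)}_2\nm\beta_3^{3/2}\leq C\nm{F(U)}_2\nm\beta_2^{3/4}\nm\beta^{3/4}\leq\eps\nm\beta^2+C_\eps\Ec(1+\Theta).
\]
The third contributes at most
\[
r_{\ell,m}=C\ell^2\nm{(q-m)^+}_2\nm M_\Xc\big(\nm v_X+\nm M_\Xc\big).
\]
Altogether,
\begin{equation}\label{eq:Theta}
d\Theta\leq\big[C\big(\Ec+\nm M_\Vc^2\big)\Theta+C\Ec+r_{\ell,m}\big]dt+d\mm.
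\end{equation}
By \eqref{eq:Mbound} and the definition of $\rho'$, we have $\int_\rho^{\rho_m}(\Ec+\nm M_\Vc^2)\,dt\leq C$ and
\[
\int_\rho^{\rho_m}r_{\ell,m}\,dt\leq C\ell^2\Big(\int_\rho^{\rho'}\nm{(q-m)^+}_2^2\,dt\Big)^{1/2}.
\]
For fixed $\ell$, the right side tends to zero a.s.\ as $m\to\infty$. Choose $m(\ell)$ so that it exceeds $1$ with probability at most $\eta$. Also $\Theta(\rho)\leq4|\Mc|j_*^4$, and we can choose $j_0$, independent of $\ell$, with $\Pb(j_*>j_0)\leq\eta$. Lemma \ref{lem:gronwall} applied to \eqref{eq:Theta} now gives
\[
\Pb\Big(\sup_{[\rho,\rho_m\wedge\tau_{R'}]}\Theta>\lambda\Big)\leq2\eta+\frac{Cj_0^4}\lambda.
\]
Take $\lambda=Cj_0^4/\eta$ and let $R'\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

By Section \ref{sec:max}, it remains to show that $\Pb(\xi<\infty)=0$. Let $A_\ell$ be the event on which $\xi<\infty$, $\rho_{m(\ell)}=\xi$, and the supremum in Proposition \ref{prop:L4} is at most $\lambda$. By \eqref{eq:rho} and Propositions \ref{prop:barrier} and \ref{prop:L4},
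\[
\Pb(A_\ell)\geq\Pb(\xi<\infty)-C\eta.
\]
The same lower bound then holds for $A=\limsup_\ell A_\ell$.

Fix $\omega\in A$ outside a null set, and consider the infinitely many $\ell$ with $\omega\in A_\ell$. By \eqref{eq:vbound}, on $(\rho,\xi)\times\Mc$ we have $|v|\leq f_1^\ell+f_2^\ell+f_3^\ell$, where
\[
f_1^\ell=p+C[M^{(m(\ell))}]_z,\qquad f_2^\ell=\sum_e\theta_e^+\wedge\ell,\qquad f_3^\ell=\sum_e(\theta_e-\ell)^+.
\]
By \eqref{eq:Mbound}, the functions $f_1^\ell$ are bounded in $L^4((\rho,\xi)\times\Mc_0)$. The inequality $\beta_\ell^2\leq\Phi_\ell$ gives $\nm{f_2^\ell(t)}_4^4\leq C\lambda$ and $\nm{f_3^\ell(t)}_2^2\leq C\lambda\ell^{-2}$ for all $t\in(\rho,\xi)$. Passing to weak limits along a subsequence, for this fixed $\omega$, we obtain nonnegative $f_1,f_2$ with
\[
|v|\leq f_1+f_2,\qquad f_1\in L^4((\rho,\xi)\times\Mc_0),\qquad f_2\in L^\infty(\rho,\xi;L^4(\Mc)).
\]
Thus $\int_\rho^\xi\Sc(v)\,dt<\infty$. Also $\int_0^\rho\Sc(v)\,dt<\infty$ by \eqref{eq:S}. The criterion \eqref{eq:blowup} now shows that $\Pb(A)=0$, whence $\Pb(\xi<\infty)\leq C\eta$. Since $C$ does not depend on $\eta$, the proof is complete.\qed

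\subsection{Proof of Corollary \ref{cor:strong}}

1. Let $A$ now denote the operator of the form $a_0$ in $H$. In the setting of \cite{BS}, $a_0$ is coercive, $\nm U_{H^2}\leq C\nm{AU}_2$, and
\[
\sum_ka_0(\sigma_k(U),\sigma_k(U))\leq C(1+\nm U^2)+\eta_1\nm{AU}_2^2\quad\text{with }\eta_1<1.
\]
By \cite[Theorem 2.5]{BS}, there is a solution with paths locally in $C(V)\cap L^2(D(A))$ up to a stopping time $\xi'$, and its norm in this space is infinite on $\{\xi'<\infty\}$. It is locally a $z$-weak solution, so it coincides with $U$. By \eqref{eq:B} and \eqref{eq:lady},
\[
\nm{B(U)}_2\leq C\nm U_\Xc\nm{\nabla U}_X\leq C\nm U_\Xc\nm U^{1/2}\nm{AU}_2^{1/2}.
\]
Lemma \ref{lem:ito} for $D(A)\subset V$ therefore gives, before $\xi'$,
\[
d\,a_0(U,U)+c\nm{AU}_2^2\,dt\leq C\big[(1+\nm U_\Xc^4)a_0(U,U)+1+\gamma^2\big]dt+d\mm.
\]
By Theorem \ref{thm:global}, $\int_0^t\nm U_\Xc^4ds<\infty$ a.s.\ for all $t$. Lemma \ref{lem:gronwall} implies $\xi'=\infty$ a.s.

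2. Let $U^b$ be the horizontal translate of $U$ by $b\in\Rb^2$, and let $\delta=U^b-U$. Then $U^b$ solves \eqref{eq:weak} with $U_0$, $\phi$, $\psi$, $F(U)$ and $G(U)$ replaced by their translates. The noise coefficient of $\delta$ differs from $L\delta$ by at most $C|b|(\nm U+\gamma)$ in $L^2$. When tested with $\delta$, the change in $a_\iota$ is at most $C|b|\nm U\nm\delta$. The change in $F$ is at most $|b|\nm{F(U)}_2\nm\delta$, as one sees by moving the difference onto $\delta$. By (H2) and \eqref{eq:Bdiff},
\[
d\nm\delta_2^2+c\nm\delta^2dt\leq C\big[\Xi(U)\nm\delta_2^2+|b|^2(\nm U^2+\gamma^2)\big]dt+d\mm.
\]
As $\nm{\delta(0)}_2\leq|b|\nm{U_0}$, Lemma \ref{lem:gronwall} shows that $\delta/|b|$ is bounded in probability in $C([0,t];H)\cap L^2(0,t;V)$. Its norm thus has an a.s.\ finite lower limit along $b=(1/n,0)$ and along $b=(0,1/n)$. Hence $\nabla U\in L^\infty(0,t;L^2)\cap L^2(0,t;H^1)$ a.s. Theorem \ref{thm:global} gives the same for $U_z$.\qed

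\appendix

\section{The It\^o Lemma and an existence result}

Let $\Vb\subset\Hb\subset\Vb'$ be a Gelfand triple of separable Hilbert spaces with compact embeddings. Let $\nm\cdot_\Xb$ be a norm on $\Vb$ such that $\nm x_\Xb^2\leq C\nm x_\Hb\nm x_\Vb$. For $f\in\Vb'$ put
\[
\nm f_*=\sup\{\langle f,x\rangle\mid x\in\Vb,\ \nm x_\Xb\leq1\}\in[0,\infty].
\]
The norm of $\mathcal Z_\tau=C([0,\tau];\Hb)\cap L^2(0,\tau;\Vb)$ controls that of $L^4(0,\tau;\Xb)$. All processes and coefficients below are progressively measurable.

\begin{lemma}\label{lem:ito}
Let $dx=(f_1+f_2)\,dt+\sum_kg_k\,dW^k$ in $\Vb'$ up to a bounded stopping time $\tau$. Suppose that a.s.
\[
x\in\mathcal Z_\tau,\quad f_1\in L^2(0,\tau;\Vb'),\quad\nm{f_2}_*\in L^{4/3}(0,\tau),\quad g\in L^2(0,\tau;\ell^2(\Hb)).
\]
Then
\[
d\nm x_\Hb^2=\big[2\langle f_1+f_2,x\rangle+\nm g_{\ell^2(\Hb)}^2\big]dt+2\sum_k(x,g_k)_\Hb\,dW^k.
\]
If $\Hb=L^2(\Mc)$, $\Vb=H^1_l$ and $\Phi$ is admissible, then
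\[
d\int_\Mc\Phi(x)=\Big[\langle f_1+f_2,\Phi'(x)\rangle+\frac12\int_\Mc\Phi''(x)|g|^2\Big]dt+\sum_k(\Phi'(x),g_k)\,dW^k.
\]
\end{lemma}

\begin{proof}
By compactness there is a basis which is orthogonal in both $\Hb$ and $\Vb$. Let $\Pi_n$ be the associated projections, and apply the finite-dimensional It\^o formula to $\Pi_nx$. Almost surely $\Pi_nx\to x$ in $\mathcal Z_\tau$. In the second case also $\Pi_n\Phi'(\Pi_nx)\to\Phi'(x)$ in $\mathcal Z_\tau$, because $\Phi''$ is bounded and continuous. Both convergences then hold in $L^4(0,\tau;\Xb)$, so the terms with $f_1$ and $f_2$ converge. The It\^o corrections converge by dominated convergence, and the stochastic integrals converge in probability.
\end{proof}

Let $\mathbf A:\Vb\to\Vb'$ and $\Sigma:\Vb\to\ell^2(\Hb)$ be Lipschitz, uniformly in $(t,\omega)$. Assume that $\mathbf A(0)$ and $\Sigma(0)$ are square integrable on $\Omega\times(0,t)$ for all $t$, and that
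\begin{equation}\label{eq:Amono}
2\langle\mathbf A(x)-\mathbf A(y),x-y\rangle-\nm{\Sigma(x)-\Sigma(y)}_{\ell^2(\Hb)}^2\geq c\nm{x-y}_\Vb^2-C\nm{x-y}_\Hb^2.
\end{equation}
Let $b_1,b_2\geq0$ have paths in $L^4_{\rm loc}[0,\infty)$ and $L^2_{\rm loc}[0,\infty)$, respectively. Put $n_1(x)=b_1+\nm x_\Xb$ and $n_2(x)=b_2+\nm x_\Vb$. Let $Q:\Vb\to\Vb'$ satisfy
\begin{equation}\label{eq:Q}
\begin{aligned}
\nm{Q(x)}_*&\leq Cn_1(x)n_2(x),\\
\nm{Q(x)-Q(y)}_*&\leq C\big(n_1(x)+n_1(y)\big)\nm{x-y}_\Vb+C\big(n_2(x)+n_2(y)\big)\nm{x-y}_\Xb.
\end{aligned}
\end{equation}
The next lemma is proved by truncation in a critical norm, a device used for example in \cite{AV}.

\begin{lemma}\label{lem:exist}
For every $x_0\in L^2(\Omega,\Fc_0;\Hb)$ there are bounded stopping times $t_j\uparrow t_\infty$ and a solution of
\[
dx+\mathbf A(x)\,dt=Q(x)\,dt+\Sigma(x)\,dW,\qquad x(0)=x_0,
\]
with paths in each $\mathcal Z_{t_j}$, such that $\nm x_{\mathcal Z_{t_j}}\to\infty$ a.s.\ on $\{t_\infty<\infty\}$.
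\end{lemma}

\begin{proof}
First replace $Q(x)$ by a given $f\in L^2(\Omega\times(0,1);\Vb')$. The coefficients are then continuous, monotone, coercive and of linear growth. The classical variational theorem \cite[Theorem 4.2.4]{LR} gives a unique adapted solution $x[f]\in L^2(\Omega;\mathcal Z_1)$.

Let $\delta=x[f]-x[f']$ and $\mathcal I=\Eb\int_0^1\nm{f-f'}_*\nm\delta_\Xb\,dt$. Taking expectations in It\^o's formula for $e^{-Ct}\nm\delta_\Hb^2$ and using \eqref{eq:Amono}, we get $\Eb\int_0^1\nm\delta_\Vb^2dt\leq C\mathcal I$. The Burkholder--Davis--Gundy inequality then gives $\Eb\sup_{[0,1]}\nm\delta_\Hb^2\leq C\mathcal I$. By H\"older's inequality,
\begin{equation}\label{eq:linear}
\Eb\nm{x[f]-x[f']}_{\mathcal Z_1}^2\leq C\,\Eb\Big(\int_0^1\nm{f-f'}_*^{4/3}dt\Big)^{3/2}.
\end{equation}
Truncating $f$, we extend the solution map and \eqref{eq:linear} to all $f$ with $\nm f_*\in L^2(\Omega;L^{4/3}(0,1))$.

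For $\eps>0$ let $\chi_\eps$ equal $1$ on $[0,\eps]$, vanish on $[2\eps,\infty)$ and be affine in between. Put
\[
N_x(t)=\nm{n_1(x)}_{L^4(0,t)}+\nm{n_2(x)}_{L^2(0,t)},\qquad f_x=\chi_\eps(N_x)Q(x).
\]
By \eqref{eq:Q}, the $L^{4/3}(0,1)$ norm of $\nm{f_x}_*$ is at most $C\eps^2$. Given two paths $x,y$, label them so that $N_x$ reaches $2\eps$ no later than $N_y$, and write
\[
f_x-f_y=\chi_\eps(N_x)\big(Q(x)-Q(y)\big)+\big(\chi_\eps(N_x)-\chi_\eps(N_y)\big)Q(y).
\]
The first term is supported where $N_x,N_y\leq2\eps$, and the second where $N_y\leq2\eps$. Also $|N_x-N_y|\leq C\nm{x-y}_{\mathcal Z_1}$. By \eqref{eq:Q}, the $L^{4/3}(0,1)$ norm of $\nm{f_x-f_y}_*$ is therefore at most $C\eps\nm{x-y}_{\mathcal Z_1}$.

By \eqref{eq:linear}, the map $x\mapsto x[f_x]$ is a contraction on the adapted processes in $L^2(\Omega;\mathcal Z_1)$ for some $\eps$ depending only on the structural constants. Its fixed point solves the equation up to $t_1=1\wedge\inf\{t\mid N_x(t)\geq\eps\}$. Restart at $t_1$ with the shifted filtration and the same $\eps$, and iterate. Each step either has length $1$ or satisfies
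\[
\nm{n_1(x)}_{L^4(t_j,t_{j+1})}+\nm{n_2(x)}_{L^2(t_j,t_{j+1})}=\eps.
\]
If $t_\infty<\infty$ and $\sup_j\nm x_{\mathcal Z_{t_j}}<\infty$, both alternatives fail for large $j$. This proves the last assertion.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ag} A.~Agresti. The primitive equations with rough transport noise: Global well-posedness and regularity. arXiv:2310.01193.

\bibitem{AHHS1} A.~Agresti, M.~Hieber, A.~Hussein, and M.~Saal. The stochastic primitive equations with transport noise and turbulent pressure. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024), 53--133.

\bibitem{AHHS2} A.~Agresti, M.~Hieber, A.~Hussein, and M.~Saal. The stochastic primitive equations with non-isothermal turbulent pressure. arXiv:2210.05973.

\bibitem{AT} A.~Agresti and E.~Theewis. The large deviation principle for the stochastic 3D primitive equations with transport noise. arXiv:2512.19541.

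\bibitem{AV} A.~Agresti and M.~Veraar. Nonlinear parabolic stochastic evolution equations in critical spaces. Part I. \emph{Nonlinearity} 35 (2022).

\bibitem{BGMR} D.~Bresch, F.~Guill\'en-Gonz\'alez, N.~Masmoudi, and M.~A. Rodr\'iguez-Bellido. On the uniqueness of weak solutions of the two-dimensional primitive equations. \emph{Differential Integral Equations} 16 (2003).

\bibitem{BS} Z.~Brze\'zniak and J.~Slav\'ik. Well-posedness of the 3D stochastic primitive equations with multiplicative and transport noise. \emph{J. Differential Equations} 296 (2021). Statements are numbered as in the 2020 preprint arXiv:2008.00274.

\bibitem{Ca} C.~P. Calder\'on. Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem{CT} C.~Cao and E.~S. Titi. Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. \emph{Ann. of Math.} 166 (2007).

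\bibitem{DGTZ} A.~Debussche, N.~Glatt-Holtz, R.~Temam, and M.~Ziane. Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise. \emph{Nonlinearity} 25 (2012).

\bibitem{DMM} A.~Debussche, \'E.~M\'emin, and A.~Moneyron. Some properties of a non-hydrostatic stochastic oceanic primitive equations model. arXiv:2407.02289.

\bibitem{GZ} N.~Glatt-Holtz and M.~Ziane. Strong pathwise solutions of the stochastic Navier--Stokes system. \emph{Adv. Differential Equations} 14 (2009).

\bibitem{HK} M.~Hieber and T.~Kashiwabara. Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces. \emph{Arch. Ration. Mech. Anal.} 221 (2016).

\bibitem{Ju} N.~Ju. On $H^2$ solutions and $z$-weak solutions of the 3D primitive equations. arXiv:1507.06685.

\bibitem{Ko} G.~M. Kobelkov. Existence of a solution ``in the large'' for ocean dynamics equations. \emph{J. Math. Fluid Mech.} 9 (2007).

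\bibitem{Kr} N.~V. Krylov. Maximum principle for SPDEs and its applications. In \emph{Stochastic Differential Equations: Theory and Applications}. World Scientific, 2007.

\bibitem{KZ} I.~Kukavica and M.~Ziane. On the regularity of the primitive equations of the ocean. \emph{Nonlinearity} 20 (2007).

\bibitem{LTW} J.-L. Lions, R.~Temam, and S.~Wang. On the equations of the large-scale ocean. \emph{Nonlinearity} 5 (1992).

\bibitem{LR} W.~Liu and M.~R\"ockner. \emph{Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{SS} M.~Saal and J.~Slav\'ik. Stochastic primitive equations with horizontal viscosity and diffusivity. arXiv:2109.14568.

\end{thebibliography}
\end{document}
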